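\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1in]{geometry}

\newcommand{\h}{\mathfrak{H}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Cone}{\mathfrak{P}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Fock}{\mathfrak{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bb}{\mathbb{B}^d_{\mathrm b}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Hren}{H_{\mathrm{ren}}}
\newcommand{\D}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}
\DeclareMathOperator*{\slim}{s-lim}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[Thm]{Definition}
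\newtheorem{rem}[Thm]{Remark}

\title{\bf On the positivity of renormalized semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Miyao's theorems on the semigroups generated by energy-renormalized Hamiltonians. The ergodicity criterion for renormalized Hamiltonian nets is derived from one elementary lemma on invariant cones. For the renormalized Nelson model, at fixed total momentum or with an external potential, we show that the semigroup improves positivity in the Fock representation. The proof uses the pull-through formula at finite cutoff, and nothing about the renormalized operator beyond the theorem that defines it. Massless bosons are included.

\medskip\noindent
{\bf Mathematics Subject Classification (2020).} 47D08, 46L60, 47A63, 81T10.

\noindent
{\bf Keywords.} Invariant cones; Ergodic semigroups; Nelson model; Pull-through formula.
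\end{abstract}

\section{Introduction}\label{Intro}

A quantum particle coupled linearly to a scalar Bose field is described, with an ultraviolet cutoff $\kappa\in\N$, by the Nelson Hamiltonian
\begin{align}
H_{\mathrm{Nelson},\kappa}=-\frac12\Delta_x-V-\int_{\R^3}dk\,v_\kappa(k)\big(e^{ik\cdot x}a(k)+e^{-ik\cdot x}a(k)^*\big)+\Hf-E_\kappa .
\end{align}
It acts in $L^2(\R^3)\otimes\Fock$, where $\Fock=\bigoplus_{n\ge0}L^2_{\mathrm{sym}}(\R^{3n})$. The potential $V\in L^2+L^\infty$ is real. We fix $g>0$ and $m\ge0$, write $B_\kappa$ for the ball of radius $\kappa$ about the origin, and put
\[
\eps(k)=\sqrt{k^2+m^2},\qquad v=g\eps^{-1/2},\qquad v_\kappa=1_{B_\kappa}v,\qquad
E_\kappa=-\int_{\R^3}\frac{v_\kappa(k)^2\,dk}{\eps(k)+k^2/2}.
\]
The field energy $\Hf$ and the field momentum $\Pf$ multiply an $n$-boson wave function by $\sum_j\eps(k_j)$ and $\sum_jk_j$. Let $\mathscr F$ be the Fourier transformation in $x$. If $V=0$, the unitary $\mathscr U=\mathscr Fe^{ix\cdot\Pf}$ turns the Hamiltonian into the direct integral over $P\in\R^3$ of
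\begin{align}
H_\kappa(P)=\frac12(P-\Pf)^2+\Hf-\phi_\kappa-E_\kappa,\qquad \phi_\kappa=a(v_\kappa)+a(v_\kappa)^* .
\end{align}
Since $v_\kappa$ and $\eps^{-1/2}v_\kappa$ are square integrable, $\phi_\kappa$ is infinitesimally $\Hf$-bounded. Likewise, $V$ is infinitesimally $\Delta_x$-bounded. Thus the cutoff Hamiltonians are self-adjoint, with the same domains and cores as the free ones. The renormalized Hamiltonians are defined by the following classical theorem.

\begin{Thm}\label{Existence}
There is a $\lambda_0\in\R$ such that $H_{\mathrm{Nelson},\kappa}+\lambda_0\ge1$ and $H_\kappa(P)+\lambda_0\ge1$ for all $\kappa$ and $P$. As $\kappa\to\infty$, these operators converge in the strong resolvent sense to self-adjoint operators $H_{\mathrm{Nelson}}$ and $\Hren(P)$.
\end{Thm}

This goes back to Nelson \cite{Nelson} and Cannon \cite{Cannon}. For all $m\ge0$, see \cite[Theorem 2.4 and Section 5]{MM}, where the semigroups are shown to converge in norm, and \cite[Propositions 2.5 and 3.3]{DH}, which build on \cite{GW}. The lower bound for $V=0$ passes to almost every fiber, and then to every fiber by continuity in $P$.

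\medskip
Fr\"ohlich \cite{F1,F2} conjectured that $e^{-\beta\Hren(P)}$ maps every nonzero vector with nonnegative components to a vector with strictly positive components. The difficulty is that strict inequalities may be lost as $\kappa\to\infty$. Miyao settled the conjecture in \cite{M1}. In \cite{M2} he introduced renormalized Hamiltonian nets and proved that a renormalized semigroup is ergodic exactly when all of its local semigroups are. From this he deduced that $e^{-\beta\Hren(P)}$ improves positivity for all $m\ge0$, together with a corresponding theorem for $H_{\mathrm{Nelson}}$.

The abstract proof in \cite{M2} truncates an interaction term from above and from below, and then uses the Trotter formula and two monotone convergence theorems for forms. To apply it, one renormalizes a second Hamiltonian for the high momenta, identifies form domains by the Gross transformation, and treats the cutoff model by a Duhamel expansion. Two other proofs are available at fixed total momentum. Lampart \cite{Lampart} represents $\Hren(P)$ by interior boundary conditions and estimates the terms of a modified representation; this also constructs the operator. Hinrichs and Hiroshima \cite{HH} combine the renormalized Feynman--Kac formula of \cite{MM} with a Trotter-type formula for functional integrals.

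\medskip
Our purpose is to prove both the abstract theorem of \cite{M2} and its two applications by simpler means. For the abstract theorem, one lemma on closed convex cones replaces the truncations, the Trotter formula and the convergence theorems for forms. For the Nelson model no net is needed. Let $\omega$ be the Fock vacuum and, for $\lambda\ge\lambda_0$, put
\begin{align}\label{DefR}
R(P,\lambda)=(\Hren(P)+\lambda)^{-1},\qquad r(P,\lambda)=\la\omega|R(P,\lambda)\omega\ra .
\end{align}
We prove that, for every $n\ge0$ and almost all $k_1,\dots,k_n$,
\begin{align}\label{Key}
\sqrt{n!}\,\big(R(P,\lambda)\omega\big)_n(k_1,\dots,k_n)\ \ge\
r(P,\lambda)\prod_{j=1}^nv(k_j)\,r\Big(P-\sum_{i\le j}k_i,\ \lambda+\sum_{i\le j}\eps(k_i)\Big).
\end{align}
At finite cutoff this follows from the pull-through formula by discarding nonnegative terms. The divergent constant $E_\kappa$ stays inside the resolvents, so the inequality survives the limit. Its right-hand side is strictly positive because $r$ is an expectation value of a positive injective operator. No ultraviolet estimate is needed beyond Theorem \ref{Existence}.

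\medskip
Section \ref{Abstract} states the abstract results, and Section \ref{Proofs} proves them. Section \ref{Fiber} treats $\Hren(P)$, and Section \ref{Potential} treats $H_{\mathrm{Nelson}}$. These two sections do not depend on Section \ref{Proofs}. Appendix \ref{App} contains the proofs of two standard lemmas. No result of \cite{M1,M2,Lampart,HH} is assumed.

\section{The abstract theory}\label{Abstract}

\subsection{Preliminaries}\label{Prelim}

Let $\Cone$ be a self-dual cone in a Hilbert space. We write $\vphi\ge\psi$ if $\vphi-\psi\in\Cone$, and $\vphi>0$ if $\la\vphi|\psi\ra>0$ for all $\psi\in\Cone\setminus\{0\}$. Every $\eta\in\Cone-\Cone$ is uniquely a difference $\eta_+-\eta_-$ of orthogonal elements of $\Cone$. For $\vphi,\psi\in\Cone$ we put
\[
\vphi\wedge\psi=\psi-(\vphi-\psi)_-=\vphi-(\vphi-\psi)_+ .
\]
We call $\Cone$ a {\it lattice cone} if this vector always belongs to $\Cone$. The nonnegative functions in an $L^2$-space form a lattice cone, with $\wedge$ the pointwise minimum.

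A bounded operator $T$ {\it preserves positivity}, written $T\unrhd0$, if $T\Cone\subseteq\Cone$. It {\it improves positivity}, written $T\rhd0$, if $T\vphi>0$ for all $\vphi\in\Cone\setminus\{0\}$. Let $A$ be self-adjoint and bounded below. We call $e^{-\beta A}$ {\it ergodic} if it preserves positivity for all $\beta\ge0$ and if, for any $\vphi,\psi\in\Cone\setminus\{0\}$, some $\beta\ge0$ gives $\la\vphi|e^{-\beta A}\psi\ra>0$. We pass between semigroups and resolvents by
\begin{align}\label{Pass}
e^{-\beta A}=\slim_{n\to\infty}\Big(1+\frac\beta nA\Big)^{-n},\qquad
(A+\lambda)^{-1}=\int_0^\infty e^{-\beta(A+\lambda)}d\beta\quad(\lambda>-\inf\operatorname{spec}A).
\end{align}
For any self-adjoint $A$, we denote by $q_A$ its form on $Q(A)=\D|A|^{1/2}$.

Let $\M$ be a von Neumann algebra with a cyclic and separating vector $\Omega$ and modular conjugation $J$. Its {\it natural cone} is the closure of $\{AJAJ\Omega\mid A\in\M\}$, and is self-dual. We use three standard facts; see \cite[Section 2.5.4]{BR}, \cite{Haagerup} and \cite[Section IV.5]{Takesaki}.
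\begin{description}
\item[(N. 1)] Every central projection $z$ preserves positivity. Indeed, $JzJ=z$, and $AJAJ\unrhd0$ for all $A\in\M$.
\item[(N. 2)] If $\vphi_j$ is in the natural cone of $\{\M_j,\Omega_j\}$, then $\vphi_1\otimes\vphi_2$ is in that of $\{\M_1\otimes\M_2,\Omega_1\otimes\Omega_2\}$. This follows from $J=J_1\otimes J_2$.
\item[(N. 3)] Every central projection of $\M_1\otimes\M_2$ is a strong limit of finite sums of products $z_1\otimes z_2$ of central projections. Indeed, the center is the tensor product $L^\infty(X_1)\otimes L^\infty(X_2)=L^\infty(X_1\times X_2)$ of the two centers, and measurable sets are approximated in measure by finite disjoint unions of rectangles.
\end{description}

\subsection{Local structures and Hamiltonian nets}

Let $\Bb$ be the family of bounded Borel subsets of $\R^d$ of positive measure. Let $\M$ be a von Neumann algebra on a separable Hilbert space $\h$, with a cyclic and separating unit vector $\Omega$. We assume the following.
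\begin{description}
\item[(L. 1)] For each $\Lambda\in\Bb$ there are factorizations
\[
\h=\h^\iota_\Lambda\otimes\h^\upsilon_{\Lambda^c},\qquad
\M=\M^\iota_\Lambda\otimes\M^\upsilon_{\Lambda^c},\qquad
\Omega=\Omega^\iota_\Lambda\otimes\Omega^\upsilon_{\Lambda^c},
\]
where each factor of $\Omega$ is a cyclic and separating unit vector for the corresponding algebra.
\item[(L. 2)] The algebras $\M^\iota_{B_n}\otimes1$ increase with $n\in\N$, and their union is strongly dense in $\M$.
\end{description}
Every generalized local system in the sense of \cite[Definition 2.4]{M2} has these two properties. We denote the natural cones by $\Cone$, $\Cone^\iota_\Lambda$ and $\Cone^\upsilon_{\Lambda^c}$.

\begin{define}[{\cite[Definition 2.7]{M2}}]
Let $H$ be self-adjoint and bounded below in $\h$. A {\it renormalized Hamiltonian net} for $H$ assigns to each $\Lambda\in\Bb$ self-adjoint operators $H^\iota(\Lambda)$ in $\h^\iota_\Lambda$, $H^\upsilon(\Lambda^c)$ in $\h^\upsilon_{\Lambda^c}$ and $W(\Lambda)$ in $\h$. The first two are bounded below, and the form sum $L(\Lambda)$ of $H^\iota(\Lambda)\otimes1$ and $1\otimes H^\upsilon(\Lambda^c)$ satisfies
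\begin{align}\label{Net}
Q(H)=Q(L(\Lambda))\subseteq Q(W(\Lambda)),\qquad q_H=q_{L(\Lambda)}+q_{W(\Lambda)} .
\end{align}
\end{define}
Note that $e^{-\beta L(\Lambda)}=e^{-\beta H^\iota(\Lambda)}\otimes e^{-\beta H^\upsilon(\Lambda^c)}$.

\subsection{Main results}

Fix such a net. We keep the labels of \cite{M2} for the hypotheses, each of which is to hold for all $\Lambda\in\Bb$. Condition (A. 2) of that paper, and the factorization required in its (A. 4), will not be used.
\begin{description}
\item[(A. 1)] $(W(\Lambda)+i)^{-1}$ belongs to the center of $\M$.
\item[(A. 3)] For all $\beta\ge0$, $e^{-\beta H^\iota(\Lambda)}$ preserves $\Cone^\iota_\Lambda$ and $e^{-\beta H^\upsilon(\Lambda^c)}$ preserves $\Cone^\upsilon_{\Lambda^c}$.
\item[(A. 4)] There are unit vectors $\omega_{\Lambda^c}\in\Cone^\upsilon_{\Lambda^c}$ and a $\gamma>0$, independent of $\Lambda$, such that $\la\omega_{\Lambda^c}|\Omega^\upsilon_{\Lambda^c}\ra\ge\gamma$ and $1-1\otimes|\omega_{\Lambda^c}\ra\la\omega_{\Lambda^c}|$ preserves $\Cone$.
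\item[(A. 5)] $\Cone$ and $\Cone^\iota_\Lambda$ are lattice cones.
\end{description}

The next two statements contain Theorems 2.12 and 2.14 and Corollary 2.15 of \cite{M2}.

\begin{Thm}\label{Main}
Consider the following conditions:
\begin{itemize}
\item[\rm(i)] $e^{-\beta H}$ is ergodic with respect to $\Cone$.
\item[\rm(ii)] Any $\vphi,\psi\in\Cone\setminus\{0\}$ satisfy $\la\vphi|e^{-\beta L(\Lambda)}\psi\ra>0$ for some $\beta\ge0$ and some $\Lambda\in\Bb$.
\item[\rm(iii)] For every $\Lambda\in\Bb$, $e^{-\beta H^\iota(\Lambda)}$ is ergodic with respect to $\Cone^\iota_\Lambda$.
\end{itemize}
Under {\bf(A. 1)} and {\bf(A. 3)}, {\rm(i)} is equivalent to {\rm(ii)}. If {\bf(A. 4)} also holds, all three are equivalent.
\end{Thm}

\begin{coro}\label{MainCor}
Under {\bf(A. 1)} and {\bf(A. 3)}--{\bf(A. 5)}, we have $e^{-\beta H}\rhd0$ for all $\beta>0$ if and only if $e^{-\beta H^\iota(\Lambda)}\rhd0$ for all $\beta>0$ and all $\Lambda\in\Bb$.
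\end{coro}

Suppose that $\inf\operatorname{spec}H$ is an eigenvalue. By the Perron--Frobenius--Faris theorem \cite{Faris}, a positivity preserving semigroup $e^{-\beta H}$ is then ergodic exactly when this eigenvalue is simple with a strictly positive eigenvector. Thus \cite[Theorem 2.16]{M2} follows as well.

\section{Proofs of the results in Section \ref{Abstract}}\label{Proofs}

\subsection{A lemma on invariant cones}

The proof below is the nearest-point argument behind Ouhabaz's invariance criterion \cite{Ouhabaz}. What we add is that the perturbation drops out of that criterion. The cone need not be self-dual, and $W$ need not be semibounded.

\begin{lemm}\label{ConeLemma}
Let $A_0$, $A_1$ and $W$ be self-adjoint, with $A_0$ and $A_1$ bounded below. Suppose that $Q(A_0)=Q(A_1)\subseteq Q(W)$ and $q_{A_1}=q_{A_0}+q_W$. If a closed convex cone $\C$ is invariant under all $e^{-\beta A_0}$ and all spectral projections of $W$, then it is invariant under all $e^{-\beta A_1}$.
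\end{lemm}

\begin{proof}
Adding one constant to both operators, we may assume $A_0,A_1\ge0$. By \eqref{Pass}, it suffices to show that $u=(1+sA_1)^{-1}f$ lies in $\C$ for $f\in\C$ and $s>0$. Write $u=x+y$, where $x$ is the point of $\C$ nearest to $u$. As $\C$ is a cone,
\begin{align}\label{Nearest}
\re\la y|x\ra=0,\qquad \re\la y|c\ra\le0\quad(c\in\C).
\end{align}
Let $T_\beta=(1-e^{-\beta A_0})/\beta\ge0$. By \eqref{Nearest}, $\re\la y|T_\beta x\ra\ge0$, and therefore
\[
\la x|T_\beta x\ra\le\la u|T_\beta u\ra\le q_{A_0}(u,u).
\]
Letting $\beta\downarrow0$ gives $x\in Q(A_0)$. Hence $y\in Q(A_0)$ and $\re q_{A_0}(y,x)\ge0$.

Let $E$ be the spectral measure of $W$. By \eqref{Nearest}, the measure $\re\la y|E(\cdot)x\ra$ is nonpositive and has total mass zero. It therefore vanishes, so $\re q_W(y,x)=0$. Consequently $\re q_{A_1}(y,x)\ge0$, and
\[
0\ge\re\la y|f\ra=\|y\|^2+s\re q_{A_1}(y,x)+s\,q_{A_1}(y,y)\ge\|y\|^2 .
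\]
Thus $u=x\in\C$.
\end{proof}

By {\bf(A. 1)}, the spectral projections of $\pm W(\Lambda)$ are central. Applying the lemma to \eqref{Net} in both directions, we obtain:
\begin{quote}
$(*)$\quad A closed convex cone that is invariant under the central projections of $\M$ is invariant under all $e^{-\beta H}$ if and only if it is invariant under all $e^{-\beta L(\Lambda)}$.
\end{quote}

\subsection{Proof of Theorem \ref{Main} and Corollary \ref{MainCor}}

For a unit vector $\xi\in\Cone^\upsilon_{\Lambda^c}$, let $\tau_\xi$ be the isometry $\vphi\mapsto\vphi\otimes\xi$. It maps $\Cone^\iota_\Lambda$ into $\Cone$ by {\bf(N. 2)}. By self-duality, $\tau_\xi^*$ maps $\Cone$ into $\Cone^\iota_\Lambda$. Put $\Pi_n=\tau_\xi\tau_\xi^*$ with $\xi=\Omega^\upsilon_{B_n^c}$. This projection fixes $(\M^\iota_{B_n}\otimes1)\Omega$, so $\Pi_n\to1$ strongly by {\bf(L. 2)}.

\medskip\noindent
{\bf Step 1: $e^{-\beta H}$ and $e^{-\beta L(\Lambda)}$ preserve $\Cone$.}
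Let $\C_\Lambda\subseteq\Cone$ be the closed convex cone generated by the vectors $\vphi\otimes\xi$ with $\vphi\in\Cone^\iota_\Lambda$ and $\xi\in\Cone^\upsilon_{\Lambda^c}$. It is invariant under $e^{-\beta L(\Lambda)}$ by {\bf(A. 3)}, and under central projections by {\bf(N. 1)} and {\bf(N. 3)}. By $(*)$, it is invariant under $e^{-\beta H}$. For $\psi\in\Cone$ we have $\Pi_n\psi\in\C_{B_n}$, whence $e^{-\beta H}\psi=\lim_ne^{-\beta H}\Pi_n\psi\in\Cone$. Applying $(*)$ to $\Cone$ now gives $e^{-\beta L(\Lambda)}\unrhd0$.

\medskip\noindent
{\bf Step 2: (i) $\Leftrightarrow$ (ii) and (i) $\Rightarrow$ (iii).}
Fix $\Lambda\in\Bb$ and $\vphi\in\Cone$. Let $A_0,A_1$ be $H,L(\Lambda)$ in either order. Following \cite{Faris} and \cite{M2}, consider the closed convex cone
\[
\C=\{\psi\in\Cone\mid\la\vphi|e^{-\beta A_0}\psi\ra=0\text{ for all }\beta\ge0\}.
\]
It is invariant under $e^{-\beta A_0}$. It is also invariant under every central projection $z$, since $0\le z\psi\le\psi$. By $(*)$, $e^{-\beta A_1}\C\subseteq\C\subseteq\{\vphi\}^\perp$. Hence, for all $\vphi,\psi\in\Cone$ and all $\Lambda$,
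\begin{align}\label{Same}
\la\vphi|e^{-\beta H}\psi\ra=0\ \text{ for all }\beta\ge0
\quad\Longleftrightarrow\quad
\la\vphi|e^{-\beta L(\Lambda)}\psi\ra=0\ \text{ for all }\beta\ge0 .
\end{align}
This proves (i) $\Leftrightarrow$ (ii). Moreover,
\begin{align}\label{Compress}
\tau_\xi^*e^{-\beta L(\Lambda)}\tau_\xi=\la\xi|e^{-\beta H^\upsilon(\Lambda^c)}\xi\ra\,e^{-\beta H^\iota(\Lambda)},
\end{align}
and the scalar factor is strictly positive. Applying \eqref{Same} to vectors in $\tau_\xi\Cone^\iota_\Lambda$, with $\xi=\Omega^\upsilon_{\Lambda^c}$, gives (i) $\Rightarrow$ (iii).

\medskip\noindent
{\bf Step 3: (iii) $\Rightarrow$ (ii) under (A. 4).}
Here we use the same compression as \cite{M2}. Let $\vphi,\psi\in\Cone\setminus\{0\}$, $\Lambda=B_n$ and $\xi=\omega_{B_n^c}$. Then
\[
\|\tau_\xi^*\vphi\|\ge\gamma\|\Pi_n\vphi\|-\|\vphi-\Pi_n\vphi\|\longrightarrow\gamma\|\vphi\|\qquad(n\to\infty),
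\]
and likewise for $\psi$. Fix $n$ such that $\vphi'=\tau_\xi^*\vphi$ and $\psi'=\tau_\xi^*\psi$ are nonzero elements of $\Cone^\iota_\Lambda$. By {\bf(A. 4)}, $\vphi\ge\tau_\xi\vphi'\ge0$ and $\psi\ge\tau_\xi\psi'\ge0$. Step 1 therefore gives
\[
\la\vphi|e^{-\beta L(\Lambda)}\psi\ra\ge\la\vphi'|\tau_\xi^*e^{-\beta L(\Lambda)}\tau_\xi\psi'\ra .
\]
By \eqref{Compress} and (iii), the right-hand side is strictly positive for some $\beta$. This proves the theorem. The corollary follows from it and Lemma \ref{Simon}. \qed

\begin{rem}
For abelian algebras $\C_\Lambda=\Cone$, and Step 1 is a single application of $(*)$. In general, a tensor product of positivity preserving operators need not preserve the natural cone; partial transposition of matrices is an example. Step 1 thus supplies an argument for \cite[Lemma 3.6 (i)]{M2}, which is inferred there directly from {\bf(A. 3)}.
\end{rem}

\section{The Nelson model at fixed total momentum}\label{Fiber}

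\subsection{Positivity in the Fock representation}

The {\it Fr\"ohlich cone} is the lattice cone $\Fock_+=\{\psi\in\Fock\mid\psi_n\ge0\text{ a.e. for all }n\}$. The interaction acts by
\begin{align}\label{Field}
(\phi_\kappa\psi)_n(k_1,\dots,k_n)={}&\sqrt{n+1}\int_{\R^3}v_\kappa(q)\,\psi_{n+1}(q,k_1,\dots,k_n)\,dq\nonumber\\
&+\frac1{\sqrt n}\sum_{j=1}^nv_\kappa(k_j)\,\psi_{n-1}(k_1,\dots,\widehat{k_j},\dots,k_n),
\end{align}
where the hat marks an omitted variable and the second term is absent for $n=0$. Thus $\phi_\kappa$ maps the nonnegative vectors in its domain into $\Fock_+$. The remainder of $H_\kappa(P)$ is a multiplication operator. For $\lambda\ge\lambda_0$, put
\[
R_\kappa(P,\lambda)=(H_\kappa(P)+\lambda)^{-1},\qquad r_\kappa(P,\lambda)=\la\omega|R_\kappa(P,\lambda)\omega\ra .
\]
Lemma \ref{Neumann} and \eqref{Pass} give $R_\kappa(P,\lambda)\unrhd0$. By Theorem \ref{Existence}, $R_\kappa(P,\lambda)\to R(P,\lambda)$ strongly. Hence $R(P,\lambda)\unrhd0$ and $e^{-\beta\Hren(P)}\unrhd0$. The function $r_\kappa$ is continuous, because $\|R_\kappa\|\le1$ and $H_\kappa(P)\psi$ is continuous in $P$ for $\psi$ in the common domain.

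\subsection{The pull-through formula}

For $\psi\in\Fock$, set $(a(k)\psi)_n=\sqrt{n+1}\,\psi_{n+1}(k,\,\cdot\,)$. The following identity is a case of the standard pull-through formula, which is usually applied to ground states; see, e.g., \cite{F1,DH}.

\begin{lemm}\label{Pull}
Let $\lambda\ge\lambda_0$ and $\psi=R_\kappa(P,\lambda)\omega$. For almost every $k$,
\begin{align}\label{PullEq}
a(k)\psi=v_\kappa(k)\,R_\kappa\big(P-k,\lambda+\eps(k)\big)\psi .
\end{align}
\end{lemm}

\begin{proof}
We have $\int\eps(k)\|a(k)\psi\|^2dk=\|\Hf^{1/2}\psi\|^2<\infty$, so $a(k)\psi\in\Fock$ for almost every $k$. Apply $a(k)$ to the equation $(H_\kappa(P)+\lambda)\psi=\omega$; that is, fix one variable in each component. The right-hand side becomes zero. In the multiplication operator, $P$ is replaced by $P-k$ and $\eps(k)$ is added. By \eqref{Field}, $a(k)\phi_\kappa\psi=\phi_\kappa a(k)\psi+v_\kappa(k)\psi$ in each component. Thus, for almost every $k$,
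\[
\big(H_\kappa(P-k)+\lambda+\eps(k)\big)a(k)\psi=v_\kappa(k)\psi
\]
holds componentwise. It follows that
\[
\big\la\big(H_\kappa(P-k)+\lambda+\eps(k)\big)\eta\,\big|\,a(k)\psi\big\ra=v_\kappa(k)\la\eta|\psi\ra
\]
for every $\eta\in\D H_\kappa(P-k)$ with finitely many nonzero components. These vectors form a core, so self-adjointness gives \eqref{PullEq}.
\end{proof}

\subsection{Strict positivity of $e^{-\beta\Hren(P)}$}

We can now prove \cite[Theorem 4.10]{M2}, together with the bound announced in Section \ref{Intro}.

\begin{Thm}\label{FiberThm}
Let $g>0$, $m\ge0$, $P\in\R^3$ and $\lambda\ge\lambda_0$. Then \eqref{Key} holds, $R(P,\lambda)\omega>0$, and $e^{-\beta\Hren(P)}\rhd0$ with respect to $\Fock_+$ for every $\beta>0$.
\end{Thm}

\begin{proof}
The vector $\psi=R_\kappa(P,\lambda)\omega$ is nonnegative, so it dominates its vacuum part: $\psi\ge r_\kappa(P,\lambda)\omega$. Inserting this into the right-hand side of \eqref{PullEq}, we get
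\begin{align}\label{Step}
a(k)R_\kappa(P,\lambda)\omega\ \ge\ r_\kappa(P,\lambda)\,v_\kappa(k)\,R_\kappa\big(P-k,\lambda+\eps(k)\big)\omega
\end{align}
for almost every $k$. This yields \eqref{Key} for $R_\kappa,r_\kappa,v_\kappa$ by induction on $n$, simultaneously for all $P$ and all $\lambda\ge\lambda_0$. Indeed, for $n=0$ there is equality. To pass from $n$ to $n+1$, take the $n$-th component of \eqref{Step}, use the induction hypothesis at $(P-k,\lambda+\eps(k))$, and apply Fubini's theorem.

Now let $\kappa\to\infty$. The right-hand side of the cutoff inequality converges pointwise. The left-hand side converges in $L^2$, hence almost everywhere along a subsequence. This proves \eqref{Key}. For all $P'$ and all $\lambda'\ge\lambda_0$ we have $r(P',\lambda')=\|R(P',\lambda')^{1/2}\omega\|^2>0$. Therefore $R\omega>0$, where $R=R(P,\lambda)$.

Finally, let $\vphi,\eta\in\Fock_+\setminus\{0\}$. Keeping only the vacuum term in the inner product of two nonnegative vectors, we find
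\[
\int_0^\infty\beta e^{-\lambda\beta}\la\vphi|e^{-\beta\Hren(P)}\eta\ra\,d\beta
=\la R\vphi|R\eta\ra\ge\la\vphi|R\omega\ra\la R\omega|\eta\ra>0 .
\]
Thus the semigroup is ergodic, and Lemma \ref{Simon} completes the proof.
\end{proof}

\begin{rem}
Connecting two positive vectors through the vacuum, as in the last display, is a familiar device; see, e.g., \cite[Section 3.2]{Lampart}. The product in \eqref{Key} resembles the renewal structure of the polaron vacuum amplitude in \cite{Polzer}. We are not aware of an earlier use of \eqref{Step} to carry strict positivity through the ultraviolet limit.
\end{rem}

\section{The Nelson model with a potential}\label{Potential}

\subsection{The assumption on the potential}

We impose one condition.
\begin{description}
\item[(V)] $V$ is real and nonzero, and its Fourier transform $\hat V$ is a nonnegative function in $L^1+L^2$.
\end{description}
In particular, $V\in L^\infty+L^2$ and $\hat V$ is even.

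Condition {\bf(V)} follows from the hypotheses of \cite[Theorem 5.11]{M2}. These provide potentials $V_n$ with $\|V-V_n\|_{L^2}\to0$, such that $\hat V_n\in L^1$, $0\le\hat V_1\le\hat V_2\le\cdots$, and the support of some $\hat V_{n_*}$ contains a ball about the origin. Plancherel's theorem then gives $\hat V-\hat V_1\in L^2$ and $\hat V\ge\hat V_{n_*}\ge0$, with $\hat V_{n_*}\ne0$.

Put $\bm H_\kappa=\mathscr UH_{\mathrm{Nelson},\kappa}\mathscr U^{-1}$ and $\bm H=\mathscr UH_{\mathrm{Nelson}}\mathscr U^{-1}$. These operators act in $L^2(\R^3,dp;\Fock)$, and
\begin{align}\label{Full}
(\bm H_\kappa\Psi)(p)=H_\kappa(p)\Psi(p)-(w*\Psi)(p),\qquad w=(2\pi)^{-3/2}\hat V\ge0 .
\end{align}
The convolution is taken in $p$ for fixed boson momenta. It is well defined on the domain of $\bm H_\kappa$, where each such function of $p$ lies in $L^1\cap L^2$. We use the lattice cone $L^2(\R^3;\Fock_+)$. As in Section \ref{Fiber}, Lemma \ref{Neumann}, \eqref{Pass} and Theorem \ref{Existence} show that $e^{-\beta\bm H}$ preserves positivity, as do $(\bm H_\kappa+\lambda)^{-1}$ and $(\bm H+\lambda)^{-1}$ for $\lambda\ge\lambda_0$.

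\subsection{Strict positivity of $e^{-\beta\bm H}$}

\begin{Thm}\label{PotThm}
Assume {\bf(V)}, and let $g>0$ and $m\ge0$. Then $e^{-\beta\bm H}\rhd0$ with respect to $L^2(\R^3;\Fock_+)$ for every $\beta>0$.
\end{Thm}

\begin{proof}
Fix $\lambda\ge\lambda_0$ and a nonzero $\Psi\ge0$. By \eqref{Pass} and Lemma \ref{Simon}, it suffices to show that $\Theta=(\bm H+\lambda)^{-1}\Psi$ is strictly positive.

Let $u=1_{B_N}\min\{w,1\}$, with $N$ so large that $u\ne0$. By \eqref{Full}, the nonnegative vector $\Theta_\kappa=(\bm H_\kappa+\lambda)^{-1}\Psi$ satisfies
\[
\Theta_\kappa(p)=R_\kappa(p,\lambda)(\Psi+w*\Theta_\kappa)(p)\ge R_\kappa(p,\lambda)(\Psi+u*\Theta_\kappa)(p).
\]
Convolution with $u$ is bounded, and $\int^\oplus R_\kappa(p,\lambda)\,dp$ converges strongly by dominated convergence. So we may let $\kappa\to\infty$ in the inequality. Put $\theta(p)=\la\omega|\Theta(p)\ra$. Since $\Theta(p)\ge\theta(p)\omega$, we obtain
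\begin{align}\label{Theta}
\Theta(p)\ge R(p,\lambda)\Psi(p)+(u*\theta)(p)\,R(p,\lambda)\omega\qquad\text{for a.e. }p .
\end{align}
The vacuum component of this inequality reads
\[
\theta(p)\ge\la R(p,\lambda)\omega|\Psi(p)\ra+r(p,\lambda)\,(u*\theta)(p).
\]
By Theorem \ref{FiberThm}, the first term shows that $\theta\ne0$. The second shows that $u*\theta=0$ a.e. on $Z=\{\theta=0\}$. In other words, $u(p-q)=0$ for almost all $(p,q)\in Z\times Z^c$. Convolution with $u$ therefore preserves the property of vanishing a.e. on $Z$. Hence $u^{*n}*\theta=0$ a.e. on $Z$ for every $n$, where $u^{*n}$ is the $n$-fold convolution.

Since $u$ is even, the continuous function $u*u$ equals $\|u\|_{L^2}^2>0$ at the origin. It is thus strictly positive for $|p|<\delta$, for some $\delta>0$, and then $u^{*2n}(p)>0$ for $|p|<n\delta$. As $\theta\ne0$, every $p$ satisfies $(u^{*2n}*\theta)(p)>0$ for large $n$. Consequently $Z$ is a null set, and $u*\theta>0$ everywhere. By \eqref{Theta} and Theorem \ref{FiberThm}, $\Theta(p)>0$ for almost every $p$.
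\end{proof}

\begin{rem}
The spreading of supports under convolution is also the mechanism in \cite[Appendix C]{M2}. Here a single minorant $u$ takes the place of the two approximating sequences of potentials used there.
\end{rem}

\appendix
\section{Two standard lemmas}\label{App}

Let $\Cone$ be a self-dual cone. The first lemma is the usual Neumann series argument; compare \cite{Faris}.

\begin{lemm}\label{Neumann}
Let $K\ge0$ be self-adjoint, with $(K+\mu)^{-1}\unrhd0$ for all $\mu>0$. Let $I$ be symmetric and infinitesimally $K$-bounded, with $I(\Cone\cap\D K)\subseteq\Cone$. Then $e^{-\beta(K-I)}\unrhd0$ for all $\beta\ge0$.
\end{lemm}

\begin{proof}
For large $\mu$ we have $\|I(K+\mu)^{-1}\|<1$, and so
\[
(K-I+\mu)^{-1}=\sum_{j\ge0}(K+\mu)^{-1}\big(I(K+\mu)^{-1}\big)^j\unrhd0 .
\]
Now use \eqref{Pass}.
\end{proof}

The second lemma and its proof are due to Simon \cite{Simon}.

\begin{lemm}\label{Simon}
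If $\Cone$ is a lattice cone and $e^{-\beta A}$ is ergodic, then $e^{-\beta A}\rhd0$ for every $\beta>0$.
\end{lemm}

\begin{proof}
Let $\vphi,\psi\in\Cone\setminus\{0\}$ and $\beta>0$. The function $s\mapsto\la\vphi|e^{-sA}\psi\ra$ is continuous on $[0,\infty)$, analytic on $(0,\infty)$, and not identically zero. So there is an $s\in(0,\beta)$ for which $\chi=e^{-sA}\psi$ is not orthogonal to $\vphi$. Put $\eta=\vphi\wedge\chi$. If $\eta$ were zero, then $\vphi=(\vphi-\chi)_+$ and $\chi=(\vphi-\chi)_-$ would be orthogonal. Thus $\eta\ne0$. Since $0\le\eta\le\vphi$ and $\eta\le\chi$,
\[
\la\vphi|e^{-\beta A}\psi\ra=\la\vphi|e^{-(\beta-s)A}\chi\ra\ge\la\eta|e^{-(\beta-s)A}\eta\ra>0 .\qedhere
\]
\end{proof}

\end{document}
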